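# A direct proof of the character formula for total power operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthel and Stapleton computed the Hopkins–Kuhn–Ravenel character of the total power operation on the Morava $E$-theory of a finite group. We deduce their formula, in full generality, from one computation: the norm along an inclusion of finite abelian groups. The proof does not use the $E$-cohomology of symmetric groups or wreath products, the Ando–Hopkins–Strickland theorem, or the character isomorphism. We then deduce their two theorems on the rational total power operation from the observation that the formula is polynomial.

## 1. The theorems, and what is new

Let $E$ be the Morava $E$-theory of a height $n$ formal group law $\Gamma$ over a perfect field $\kappa$ of characteristic $p$. Its $E_\infty$-structure [GH] gives total power operations
$$\mathbb P_m\colon E^0(BG)\to E^0(B(G\wr\Sigma_m))$$
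for finite groups $G$.

Put $\mathbb L=\mathbb Z_p^n$, and let $\mathbb T\cong(\mathbb Q_p/\mathbb Z_p)^n$ be its Pontryagin dual. Let $Cl_n(G,C_0)$ be the ring of conjugation-invariant functions on continuous homomorphisms $\mathbb L\to G$, with values in the rationalized Drinfeld ring $C_0$. Let $\chi\colon E^0(BG)\to Cl_n(G,C_0)$ be the character map of [HKR]. An *isogeny* of $\mathbb T$ is an endomorphism $\phi$ with finite kernel. It has a dual $\phi^\vee\colon\mathbb L\to\mathbb L$, defined by $\phi\lambda=\lambda\circ\phi^\vee$, and it induces a ring endomorphism $\sigma_\phi$ of $C_0$. Section 2 recalls the definitions of $C_0$, $\chi$ and $\sigma_\phi$.

The group $W=G\wr\Sigma_m$ acts on $S=\{1,\dots,m\}$. Write $w_s\in G$ for the $s$-th coordinate of $w\in W$, so that $(vw)_s=v_sw_{v^{-1}s}$. Given $\alpha\colon\mathbb L\to W$ and $s\in S$, let $\mathbb L_s\subset\mathbb L$ be the stabilizer of $s$, let $H_s\subset\mathbb T$ be the annihilator of $\mathbb L_s$, and define a homomorphism
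$$\alpha_s\colon\mathbb L_s\to G,\qquad \alpha_s(a)=\alpha(a)_s .$$

A *section* $\phi$ is a choice, for each finite subgroup $H\subset\mathbb T$, of an isogeny $\phi_H$ with kernel $H$. Write $\phi_s=\phi_{H_s}$, so that $\phi_s^\vee$ has image $\mathbb L_s$. For $u\in Cl_n(G,C_0)$ set
$$\mathbb P^\phi_m(u)(\alpha)=\prod_{s\in\mathbb L\backslash S}\sigma_{\phi_s}\bigl(u(\alpha_s\circ\phi_s^\vee)\bigr),\tag{1}$$
where $s$ runs over representatives of the orbits.

Replacing $(\alpha,s)$ by $(w\alpha w^{-1},ws)$ preserves $\mathbb L_s$ and conjugates $\alpha_s$ by $w_{ws}$. So (1) is independent of the representatives (take $w\in\operatorname{im}\alpha$) and is a class function of $\alpha$. It is visibly multiplicative in $u$ and natural in $G$. This is the operation of [BS, §5], where the factors are written $\phi_{H}^*u([\alpha_H\psi_H^*])$.

We prove the three main theorems of [BS].

**Theorem A.** *For every finite group $G$, every $m\ge0$ and every section $\phi$,*
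$$\chi\circ\mathbb P_m=\mathbb P_m^\phi\circ\chi\colon\ E^0(BG)\longrightarrow Cl_n(G\wr\Sigma_m,C_0).$$

To state the other two, recall from [HKR, Theorem C] that $\chi$ identifies $p^{-1}E^0(BG)$ with the invariants $Cl_n(G,C_0)^{\operatorname{Aut}(\mathbb T)}$.

**Theorem B.** *The operation $\mathbb P^\phi_m$ preserves invariants. Its restriction*
$$\mathbb P_m^{\mathbb Q}\colon p^{-1}E^0(BG)\to p^{-1}E^0(B(G\wr\Sigma_m))$$
*is independent of $\phi$ and satisfies $\mathbb P^{\mathbb Q}_m\circ\chi=\chi\circ\mathbb P_m$.*

**Theorem C.** *The operations $\mathbb P^{\mathbb Q}_m$ make $p^{-1}E^0(B-)$ a global power functor, and $\chi\colon E^0(B-)\to p^{-1}E^0(B-)$ is a map of global power functors.*

### Previous proofs

The proof of Theorem A in [BS] uses four substantial results:

1. Strickland's description of $E^0(B\Sigma_{p^k})$ modulo transfers [St2].
2. Its extension to wreath products by Schlank and Stapleton [SS].
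3. The theorem of Ando [A] and Ando–Hopkins–Strickland [AHS] identifying additive power operations with isogenies.
4. The character isomorphism and the transfer formula [HKR, Theorems C and D].

That proof classifies commuting tuples in wreath products and extends result 3 to wreath products of abelian groups. It then passes from abelian groups to all groups, removes the transfer ideal by induction on $k$, and passes from $m=p^k$ to all $m$. Theorems B and C require further computations.

Stapleton [Sta] later gave a simpler argument for a weaker statement, the restriction of Theorem A along $G\times\Sigma_m\to G\wr\Sigma_m$. It avoids result 2, but still uses result 3 and detection on abelian subgroups. I know of no proof of the full theorem other than the original one.

### What is new

The theorems are due to Barthel and Stapleton; the contribution here is the proof. Our proof of Theorem A uses none of results 1–4, no result of [BS], and no induction. Its inputs are the classical facts needed to define the two sides of the formula, and the formal identities that power operations satisfy in every $H_\infty$-ring.

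There are two steps.

* Restricted along $\alpha$, the total power operation is a product of norms between finite abelian groups (Lemma 3).
* Mapped to the Drinfeld ring, such a norm becomes a ring homomorphism. The uniqueness in the Lubin–Tate theorem identifies this homomorphism (Proposition 4).

Theorems B and C then follow with no further computation.

Several ideas are borrowed. Norms are due to Evens [Ev]; see [FM] for coverings. Commuting tuples in wreath products are viewed as bundles on covers of tori in [G] and [BBS]. Extracting an isogeny from a power operation on $\mathbb{CP}^\infty$ is the method of [A] and [AHS]. Surjectivity of restriction for abelian groups is also exploited in [BS, §8]. The simplification comes from applying the method of [A, AHS] directly to the covering $BA\to B\Lambda$, for abelian groups $A\subset\Lambda$. One identity, (3) below, then gives both the kernel of the isogeny and the value of the norm on generators.

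## 2. Definitions and classical inputs

This section only defines the objects in Theorem A. We assume $n\geq1$; the degenerate case $n=0$ is treated at the end of §4.

Put $\mathcal O=E^0$ and fix a coordinate, so that $E^0(\mathbb{CP}^\infty)=\mathcal O[\![x]\!]$. Let $F$ be the resulting formal group law, a universal deformation of $\Gamma$. Below, $(R,\mathfrak m)$ denotes a complete noetherian local ring. For a formal group law $F'$ over $R$, we write $F'(R)$ for the group $(\mathfrak m,+_{F'})$.

**Deformations** ([LT]; see also [St1, §6]). Let $i\colon\kappa\to R/\mathfrak m$ be a field homomorphism, and let $F'$ be a formal group law over $R$ reducing to $i_*\Gamma$. There is exactly one pair consisting of a local homomorphism $Q\colon\mathcal O\to R$ inducing $i$ and an isomorphism $\theta\colon F'\to Q_*F$ with $\theta(x)\equiv x \pmod{\mathfrak m}$.

**Quotients** ([L]; see also [St1, §5]). Let $R$ be a domain of residue characteristic $p$, and let $K\subset F'(R)$ be a finite subgroup. Then $j(x)=\prod_{a\in K}(x+_{F'}a)$ is a homomorphism from $F'$ to a formal group law $F'/K$ over $R$. Every homomorphism out of $F'$ that vanishes on $K$ equals $\theta\circ j$ for a unique homomorphism $\theta$ out of $F'/K$.

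**Level structures** ([D, §4]). Given a local homomorphism $\mathcal O\to R$, a level-$k$ structure is a homomorphism $\ell\colon\mathbb T[p^k]\to F(R)$ such that $\prod_\lambda(x-\ell(\lambda))$ divides $[p^k]_F(x)$. If $R$ is a domain, every injective homomorphism has this property. There is a universal level-$k$ structure $\ell$. It is injective, and is defined over a local domain $D_k$ that is finite free over $\mathcal O$. Put $D=\bigcup_kD_k$ and $C_0=p^{-1}D$.

**Abelian groups** ([HKR, §5]). Regard $\mathbb Q_p/\mathbb Z_p$ as a subgroup of $U(1)$. A character $\lambda$ of a finite abelian $p$-group $A$ has an Euler class $e(\lambda)=(B\lambda)^*x$. If $A=\prod_i\mathbb Z/p^{k_i}$, then
$$E^0(BA)=\bigotimes_i\mathcal O[\![e_i]\!]/([p^{k_i}]_F(e_i)),$$
where the $e_i$ are the Euler classes of the coordinate characters. By Weierstrass preparation, $E^0(BA)$ is a finite local $\mathcal O$-algebra, generated as an algebra by Euler classes. Moreover,
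$$E^0(BA\times(\mathbb{CP}^\infty)^r)=E^0(BA)[\![x_1,\dots,x_r]\!].$$

### The character map

The group $\Lambda_k=\mathbb L/p^k\mathbb L$ has character group $\mathbb T[p^k]$. Let
$$\rho_k\colon E^0(B\Lambda_k)\to D_k$$
be the $\mathcal O$-algebra map with $\rho_k(e(\lambda))=\ell(\lambda)$. If $\alpha\colon\mathbb L\to G$ factors through $\Lambda_k$, then by definition
$$\chi(z)(\alpha)=\rho_k(\alpha^*z).$$
This does not depend on $k$.

### The action of isogenies

The following lemma writes out the usual structure of $F/\ell(H)$ as a deformation of $\Gamma$.

**Lemma 1.** *Let $H\subset\mathbb T[p^k]$ be a subgroup of order $q$. There is exactly one pair $(Q_H,f_H)$, consisting of a ring homomorphism $Q_H\colon\mathcal O\to D_k$ and a homomorphism $f_H\colon F\to (Q_H)_*F$ over $D_k$, such that*

(a) *$Q_H(c)\equiv c^q$ for all $c\in\mathcal O$, and $f_H(x)\equiv x^q$, modulo the maximal ideal of $D_k$;*

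(b) *$f_H(\ell(\lambda))=0$ for all $\lambda\in H$.*

*Proof.* Let $j\colon F\to F/\ell(H)$ be the quotient map. Since $j(x)\equiv x^q$, the law $F/\ell(H)$ reduces to $i_*\Gamma$, where $i(c)=c^q$. Condition (b) says that $f_H=\theta\circ j$ for a unique homomorphism $\theta\colon F/\ell(H)\to(Q_H)_*F$. Condition (a) then says that $Q_H$ is local and induces $i$, and that $\theta(x)\equiv x$. By the Lubin–Tate theorem there is exactly one such pair $(Q_H,\theta)$. ∎

By uniqueness, the pair does not depend on $k$. Since $\theta$ is invertible, the zeros of $f_H$ in $\ell(\mathbb T)$ are those of $j$, namely $\ell(H)$.

Now let $\phi$ be an isogeny with kernel $H$. It is surjective, so $\phi\lambda\mapsto f_H(\ell(\lambda))$ is a well-defined injective homomorphism from $\mathbb T$ to the points of $(Q_H)_*F$. Its restriction to each $\mathbb T[p^k]$ is therefore a level structure over some $D_{k'}$. These level structures are classified by a ring homomorphism $\sigma_\phi\colon D\to D$ with
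$$\sigma_\phi|_{\mathcal O}=Q_H,\qquad \sigma_\phi(\ell(\phi\lambda))=f_H(\ell(\lambda))\quad(\lambda\in\mathbb T).\tag{2}$$
It extends to $C_0$. This is the map denoted $\phi_H^*$ in [BS, §4].

## 3. Norms

For a space $Y$, the total power operation is a natural map $\mathbb P_m\colon E^0(Y)\to E^0((Y^m)_{h\Sigma_m})$. As for any $H_\infty$-ring spectrum, the following identities hold [BMMS, Chapters II and VIII].

* **(P1)** $\mathbb P_m$ preserves products and $1$. Also $\mathbb P_0=1$ and $\mathbb P_1=\mathrm{id}$.
* **(P2)** $\mathbb P_{i+j}(y)$ restricts to $\mathbb P_i(y)\times\mathbb P_j(y)$ on $(Y^{i+j})_{h(\Sigma_i\times\Sigma_j)}$.
* **(P3)** $\mathbb P_m(y+y')=\sum_{i+j=m}\operatorname{tr}_{\Sigma_i\times\Sigma_j}^{\Sigma_m}\bigl(\mathbb P_i(y)\times\mathbb P_j(y')\bigr)$.

Let $Y\to X$ be an $m$-sheeted covering of CW complexes, and let $\widetilde X\subset Y^m$ be the space of orderings of its fibres. This is a principal $\Sigma_m$-bundle over $X$, so there is a map
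$$\tau\colon X\simeq\widetilde X_{h\Sigma_m}\to(Y^m)_{h\Sigma_m}.$$
The *norm* of the covering is
$$N=\tau^*\circ\mathbb P_m\colon E^0(Y)\to E^0(X).$$
For finite groups $A\subset\Lambda$, write $N_A^\Lambda$ for the norm of $BA=E\Lambda/A\to B\Lambda$.

**Lemma 2.**

(i) *Norms preserve products and $1$, and commute with pullback of coverings.*

(ii) *The norm of an identity covering is the identity. For a disjoint union $Y=Y_1\sqcup Y_2$ of coverings of $X$, we have $N(y)=N(y|_{Y_1})\,N(y|_{Y_2})$.*

(iii) *The element $N(y+y')-N(y)-N(y')$ is a sum of transfers along the coverings $X_i\to X$, for $0<i<m$, where $X_i$ is the space of $i$-element subsets of the fibres of $Y\to X$.*

*Proof.* Part (i) follows from (P1) and the naturality of $\mathbb P_m$ and $\tau$.

The first claim of (ii) is $\mathbb P_1=\mathrm{id}$. Suppose $Y_1$ and $Y_2$ have $i$ and $j$ sheets. The orderings that list the points of $Y_1$ first reduce the structure group of $\widetilde X$ to $\Sigma_i\times\Sigma_j$. So $\tau$ factors through $(\tau_1,\tau_2)\colon X\to (Y_1^i)_{h\Sigma_i}\times(Y_2^j)_{h\Sigma_j}$, and (P2) applies.

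For (iii), the covering $(Y^m)_{h(\Sigma_i\times\Sigma_{m-i})}\to(Y^m)_{h\Sigma_m}$ pulls back along $\tau$ to $\widetilde X/(\Sigma_i\times\Sigma_{m-i})=X_i$. Transfers commute with pullback, so (P3) gives the claim. ∎

**Lemma 3.** *Let $\Lambda$ be a finite group and $\alpha\colon\Lambda\to W=G\wr\Sigma_m$ a homomorphism. For $s\in S$, let $A_s\subset\Lambda$ be its stabilizer, and define $\alpha_s\colon A_s\to G$ by $\alpha_s(a)=\alpha(a)_s$. Then for $z\in E^0(BG)$,*
$$\alpha^*\mathbb P_m(z)=\prod_{s\in\Lambda\backslash S}N_{A_s}^\Lambda(\alpha_s^*z).$$

*Proof.* Use the model $EW=E\Sigma_m\times(EG)^m$, so that $BW=((BG)^m)_{h\Sigma_m}$. Consider the covering $Y=EW\times_WS\to BW$ and the map
$$\mathrm{ev}\colon Y\to BG,\qquad[b_0,b_1,\dots,b_m;s]\mapsto[b_s].$$
The space of orderings of this covering is $E\Sigma_m\times(BG)^m$, and on it $\mathrm{ev}^m$ is the projection to $(BG)^m$. Hence $(\mathrm{ev}^m)_{h\Sigma_m}\circ\tau$ is homotopic to the identity of $BW$. By naturality, $\mathbb P_m(z)=N(\mathrm{ev}^*z)$.

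The pullback of $Y$ along $B\alpha$ is $E\Lambda\times_\Lambda S=\coprod_{s\in\Lambda\backslash S} BA_s$. On $BA_s$, the map $\mathrm{ev}$ is induced by $E\Lambda\to EW\to EG$, where the second arrow projects to the $s$-th copy of $EG$. This composite is $\alpha_s$-equivariant, so $\mathrm{ev}$ restricts to $B\alpha_s$. Apply Lemma 2(i) and (ii). ∎

## 4. Proof of Theorem A

Let $\phi$ be an isogeny whose kernel $H$ lies in $\mathbb T[p^k]$. Put $\Lambda=\Lambda_k$, $\rho=\rho_k$ and
$$A=\phi^\vee(\mathbb L)/p^k\mathbb L\subset\Lambda .$$
Thus $H$ consists of the characters of $\Lambda$ that vanish on $A$, and $A$ has index $q=|H|$. Let $\bar\phi\colon\Lambda\to A$ be the map induced by $\phi^\vee$.

**Proposition 4.** *As maps $E^0(BA)\to D$,*
$$\rho\circ N_A^\Lambda=\sigma_\phi\circ\rho\circ\bar\phi^{\,*}.$$

*Proof.* Put $Z_r=(\mathbb{CP}^\infty)^r$. Let $N$ be the norm of $BA\times Z_r\to B\Lambda\times Z_r$, and consider the composite
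$$\nu_r\colon E^0(BA\times Z_r)\xrightarrow{\ N\ }E^0(B\Lambda)[\![x_1,\dots,x_r]\!]\xrightarrow{\ \rho\ }D_k[\![x_1,\dots,x_r]\!],$$
where $\rho$ acts on coefficients. By Lemma 2(i), the $\nu_r$ are natural for based maps between the spaces $Z_r$. We must compute $\nu_0$.

*Step 1: each $\nu_r$ is a ring homomorphism.* Only additivity needs proof. The group $\Lambda$ acts transitively on $\Lambda/A$, so it fixes no $i$-element subset with $0<i<q$. By Lemma 2(iii), it therefore suffices to show that $\rho$ kills every transfer $\operatorname{tr}(y)$ from $BA'\times Z_r$, for $A'$ a proper subgroup of $\Lambda$.

Choose a nonzero character $\lambda$ of $\Lambda$ that vanishes on $A'$. The projection formula gives
$$e(\lambda)\operatorname{tr}(y)=\operatorname{tr}\bigl(e(\lambda|_{A'})\,y\bigr)=0.$$
Since $\rho(e(\lambda))=\ell(\lambda)\neq0$ and $D_k$ is a domain, $\rho(\operatorname{tr}(y))=0$.

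Now define
$$Q=\nu_0|_{\mathcal O}\colon\mathcal O\to D_k,\qquad f=\nu_1(x)\in D_k[\![x]\!].$$
Steps 2–4 show that $(Q,f)$ is the pair of Lemma 1.

*Step 2: $f$ is a homomorphism $F\to Q_*F$.* Naturality for the base point of $Z_1$ gives $f(0)=\nu_0(0)=0$. Naturality for $Z_2\to Z_0$, for the two projections $Z_2\to Z_1$, and for the multiplication $Z_2\to Z_1$ gives, respectively,
$$\nu_2|_{\mathcal O}=Q,\qquad\nu_2(x_i)=f(x_i),\qquad\nu_2(F(x_1,x_2))=f(F(x_1,x_2)).$$
The ring homomorphism $\nu_2$ carries the ideal $(x_1,x_2)$ into the ideal $(x_1,x_2)$. So it is continuous for the corresponding adic topologies, and can be applied to a power series term by term. Therefore
$$f(F(x_1,x_2))=\nu_2(F(x_1,x_2))=(Q_*F)(f(x_1),f(x_2)).$$

*Step 3: condition (a).* Let $y\in E^0(Z_r)$, regarded as a class on $BA\times Z_r$. Over $\mathrm{pt}\times Z_r\subset B\Lambda\times Z_r$, the covering consists of $q$ copies of $Z_r$. By Lemma 2(i) and (ii), $N(y)$ restricts there to $y^q$.

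So the coefficients of $N(y)-y^q$ lie in the kernel of $E^0(B\Lambda)\to\mathcal O$. This ideal is generated by Euler classes, which $\rho$ sends into the maximal ideal of $D_k$. Hence $\nu_r(y)\equiv y^q$ modulo that maximal ideal. In particular, $Q(c)\equiv c^q$ and $f(x)\equiv x^q$.

*Step 4: Euler classes, and condition (b).* Let $\lambda$ be any character of $\Lambda$. Pull back the covering $BA\times Z_1\to B\Lambda\times Z_1$ along
$$(\mathrm{id},B\lambda)\colon B\Lambda\to B\Lambda\times Z_1 .$$
The result is $BA\to B\Lambda$, and on the total space $x$ pulls back to $e(\lambda|_A)$. By Lemma 2(i), $N_A^\Lambda(e(\lambda|_A))$ is obtained from the power series $N(x)$ by substituting $e(\lambda)$ for $x$. Applying the local, hence continuous, homomorphism $\rho$ gives
$$\nu_0(e(\lambda|_A))=f(\ell(\lambda)).\tag{3}$$
If $\lambda\in H$, then $e(\lambda|_A)=0$, so $f(\ell(\lambda))=0$. Lemma 1 now shows that $(Q,f)=(Q_H,f_H)$.

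*Step 5: comparison on generators.* Both sides of the asserted identity are ring homomorphisms, and both restrict to $Q_H$ on $\mathcal O$. For a character $\lambda$ of $\Lambda$, equations (3) and (2) give
$$\nu_0(e(\lambda|_A))=f_H(\ell(\lambda))=\sigma_\phi(\ell(\phi\lambda))=\sigma_\phi\bigl(\rho(\bar\phi^{\,*}e(\lambda|_A))\bigr).$$
Every character of $A$ extends to $\Lambda$, so the classes $e(\lambda|_A)$ generate $E^0(BA)$ as an $\mathcal O$-algebra. The two homomorphisms are therefore equal. ∎

**Proof of Theorem A.** Let $z\in E^0(BG)$ and $\alpha\colon\mathbb L\to G\wr\Sigma_m$. Choose $k$ such that $\alpha$ factors through $\Lambda=\Lambda_k$. The stabilizer of $s$ in $\Lambda$ is $A_s=\phi_s^\vee(\mathbb L)/p^k\mathbb L$. Lemma 3 and Proposition 4 give
$$\chi(\mathbb P_m z)(\alpha)=\prod_{s\in\mathbb L\backslash S}\rho_k\bigl(N_{A_s}^\Lambda(\alpha_s^*z)\bigr)=\prod_{s\in\mathbb L\backslash S}\sigma_{\phi_s}\bigl(\rho_k(\bar\phi_s^{\,*}\alpha_s^*z)\bigr).$$
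By the definition of $\chi$, we have $\rho_k(\bar\phi_s^{\,*}\alpha_s^*z)=\chi(z)(\alpha_s\circ\phi_s^\vee)$. So the last product is $\mathbb P_m^\phi(\chi z)(\alpha)$. ∎

If one allows $n=0$, meaning periodic rational cohomology, then $\mathbb L=0$ and $\chi$ is restriction to the base point. Theorem A then reads $\chi(\mathbb P_mz)=\chi(z)^m$, which follows from (P1) and (P2).

## 5. Proofs of Theorems B and C

Call a map $\Phi\colon V\to V'$ between $\mathbb Q$-vector spaces *polynomial* if, for all $v_1,\dots,v_r\in V$, the function $(t_1,\dots,t_r)\mapsto\Phi(\sum t_iv_i)$ on $\mathbb Q^r$ is a polynomial with coefficients in $V'$. Constant and linear maps are polynomial. So are sums, bilinear products and composites of polynomial maps.

**Lemma 5.** *Two polynomial maps $\Phi,\Phi'\colon V\to V'$ that agree on an additive subgroup $M$ spanning $V$ are equal.*

*Proof.* Given $v\in V$, choose an integer $d\geq1$ with $dv\in M$. The polynomial $t\mapsto\Phi(tv)-\Phi'(tv)$ vanishes on $d\mathbb Z$, so it is zero. Put $t=1$. ∎

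The map $\mathbb P^\phi_m$ is polynomial, because by (1) each of its finitely many coordinates is a product of $\mathbb Q$-linear functions of $u$. Write $V(G)=p^{-1}E^0(BG)$, identified with the invariant class functions as in §1. The subgroup $M(G)=\chi(E^0(BG))$ spans $V(G)$.

**Proof of Theorem B.** By Theorem A, the polynomial map
$$V(G)\xrightarrow{\ \mathbb P^\phi_m\ }Cl_n(G\wr\Sigma_m,C_0)\longrightarrow Cl_n(G\wr\Sigma_m,C_0)/V(G\wr\Sigma_m)$$
vanishes on $M(G)$. By Lemma 5 it is zero, so $\mathbb P^\phi_m$ preserves invariants.

By Theorem A again, the operations attached to two sections agree on $M(G)$. By Lemma 5 they agree on $V(G)$. The identity $\mathbb P^{\mathbb Q}_m\circ\chi=\chi\circ\mathbb P_m$ is Theorem A. ∎

Lemma 5 also shows that $\mathbb P^{\mathbb Q}_m$ is the only polynomial map satisfying this last identity.

**Proof of Theorem C.** The restrictions, transfers and products on $V(-)$ are the rationalizations of those on $E^0(B-)$. Thus $\chi$ commutes with them, and by Theorem B it commutes with the power operations.

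The axioms for the power operations of a global power functor [G, §4] are identities built from these operations and addition. They comprise naturality, the identities (P1)–(P3), compatibility with transfers, and the composition law
$$\operatorname{res}^{G\wr\Sigma_{ab}}_{(G\wr\Sigma_a)\wr\Sigma_b}\circ\,\mathbb P_{ab}=\mathbb P_b\circ\mathbb P_a .$$
For $E^0(B-)$ these are standard consequences of the $H_\infty$-structure [BMMS, G].

Written for $\mathbb P^{\mathbb Q}$, each axiom equates two polynomial maps defined on $V(G)$ or, if it has two variables, on some $V(G)\oplus V(G')$. The two maps agree on $M(G)$, respectively on $M(G)\oplus M(G')$, because the axiom holds in $E^0(B-)$. By Lemma 5 they are equal. So $V(-)$ is a global power functor, and $\chi$ is a map of global power functors. ∎
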